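\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Real}{\mathbb R}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fpint}{\mathop{\mathrm{fp}}\!\int}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Growth of conservative solutions with bounded data]{Growth of conservative solutions of the hyperelastic-rod equation for bounded initial data}
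\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q53, 35B40; Secondary: 35C08, 37K40}
\keywords{Camassa--Holm equation, hyperelastic-rod equation, conservative solutions, nondecaying data, soliton turbulence}

\begin{abstract}
We show that the Camassa--Holm equation ($\gamma=1$) is the only member of the family $u_t-u_{txx}+3uu_x=\gamma(2u_xu_{xx}+uu_{xxx})$ for which all conservative solutions with initially bounded local energy keep it bounded for all time. For every $\gamma\neq1$ the local energy of a generic solution grows at least like a power of time, and for $\gamma\neq0,1$ so does its amplitude.
\end{abstract}
\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq:rod}
u_t-u_{txx}+3uu_x=\gamma(2u_xu_{xx}+uu_{xxx}),
\end{equation}
with a parameter $\gamma\in\Real$, was derived by Dai \cite{Dai} for waves in hyperelastic rods. For $\gamma=0$ it is the Benjamin--Bona--Mahony (BBM) equation, up to an affine change of $u$. For $\gamma=1$ it is the Camassa--Holm (CH) equation \cite{CH}, the only integrable case \cite{Iv}. Smooth decaying solutions preserve
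\begin{equation*}
E(u)=\int_\Real(u^2+u_x^2)\,dx\quad\text{and}\quad H(u)=\int_\Real(u^3+\gamma uu_x^2)\,dx.
\end{equation*}
Waves may break, but they can be continued as global conservative solutions, see \cite{BC,HR} for the CH equation and \cite{HRrod} for \eqref{eq:rod}. In these works the energy $E$ is finite, and it bounds the solution for all time.

Grunert, Holden, and Raynaud \cite{GHR} extended the theory for the CH equation to data with distinct limits at $\pm\infty$. The energy is then infinite, and their bound on the solution, which comes from Gronwall's lemma, deteriorates with time. This raises a basic question about nondecaying data: can a bounded wave draw on its infinite supply of energy and become arbitrarily large?

Eckhardt and Kostenko \cite{EK} used isospectrality to exclude this for the CH equation when the data decay at one end. For nonintegrable equations the theory of soliton turbulence \cite{KY,ZPSY} predicts that strong solitary waves feed on weaker waves; see \cite{SNSP} for recent simulations. The closest rigorous results that we know concern a single collision. Martel and Merle \cite{MM} proved for the quartic Korteweg--de Vries equation that a large solitary wave gains slightly from a collision with a small one, and with Mizumachi \cite{MMM} they treated the BBM equation.

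Here we settle the question for every $\gamma$. More precisely, consider data with $\sup_x\int_x^{x+1}(u_0^2+u_{0,x}^2)\le1$, and let $J(t)^2$ be the supremum of the energy in a unit interval at time $t$. If $\gamma\ne1$, then for generic data
\begin{equation}\label{eq:intro}
T^{1/45}\le\sup_{0\le t\le T}J(t)\le CT\quad\text{for all large }T.
\end{equation}
If also $\gamma\neq0$, the same holds for $\norm{u(t)}_{L^\infty}$ (Theorem~\ref{th:main}). Unbounded solutions are also generic among data that approach a step from $0$ to a given constant at spatial infinity (Theorem~\ref{th:step}). For $\gamma=1$, on the other hand, $J$ stays bounded (Section~\ref{sec:CH}). An arbitrarily small change of $\gamma$ thus destroys the uniform bound of the CH equation.

The growth has the following source. A solitary wave of large speed that runs through a wave $\psi$ of unit size leaves behind, to leading order, the wave $S\psi$, where $S$ is a Fourier multiplier of modulus one. We show that $S$ is not a translation when $\gamma\ne1$. Since $S$ preserves $E$, it must lower $H$ if $\psi$ nearly maximizes $H$ for its energy, and the difference goes to the large wave. On a periodic background the energy of the large wave therefore grows linearly in time, for as long as its wake stays much smaller than the wave itself (Theorem~\ref{th:runaway}). We do not control the wake. Instead we show that if it becomes large, then some other bounded datum is strongly amplified. The proof does not tell which alternative occurs, and we do not expect the exponent in \eqref{eq:intro} to be optimal.

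For $\gamma>1$ the solitary waves have cusps, so that wave breaking takes place at every instant. We therefore work in Lagrangian variables, as in \cite{HR,HRrod,GHR}, with the square root of the Jacobian as an unknown, as in \cite{Lee}. The use of exponential weights around a solitary wave is due to Pego and Weinstein \cite{PW}, see also \cite{MW}.

\section{Eulerian coordinates}

Let $H^1_\ul$ be the space of real functions with $\norm{u}_\ul^2=\sup_x\int_x^{x+1}(u^2+u_x^2)<\infty$. We put $\beta=(3-\gamma)/2$ and $G_R(x)=e^{-\abs x/R}/(2R)$. Constants $C$ depend only on $\gamma$ and on objects that have been fixed.

\begin{definition}
Let $u$ be continuous, with $u(t)\in H^1_\loc$, and let $\mu(t)$ be a weakly continuous family of positive Radon measures with absolutely continuous parts $u_x^2\,dx$. Set
\begin{equation*}
\nu=u^2dx+\mu,\qquad e(t,x)=\nu(t,[x,x+1])^{1/2},\qquad J(t)=\sup_xe(t,x).
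\end{equation*}
We call $(u,\mu)$ a conservative solution if $J$ is locally bounded and
\begin{equation}\label{eq:euler}
u_t+\big(\tfrac\gamma2u^2+P\big)_x=0,\qquad \nu_t+\gamma(u\nu)_x=(u^3-2Pu)_x
\end{equation}
in the sense of distributions, where $P=G_1*(\beta u^2+\frac\gamma2\mu)$.
\end{definition}

Note that $\norm{u(t)}_{L^\infty}\le CJ(t)$. We will often use that $(u,\mu)(t)\mapsto(cu,c^2\mu)(ct)$ maps solutions to solutions.

\begin{lemma}\label{lem:apriori}
Every conservative solution satisfies
\begin{equation}\label{eq:upper}
J(t)\le CJ(0)(1+J(0)t).
\end{equation}
If $\gamma\neq0$, $J(0)\le b$, and $\abs u\le b$ on $[0,T]\times\Real$, then
\begin{equation}\label{eq:log}
J(t)\le Cb\log(2+bT),\qquad 0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
For $R\ge2$ let $\nu_R=G_R*G_1*\nu$ and $m_R(t)=\sup_x\nu_R(t,x)$, so that $m_R/C\le J^2\le CRm_R$. Since $\abs P\le CG_1*\nu$, $\abs{G_R'}=G_R/R$, and $G_R*G_1\le CG_R$, the second equation in \eqref{eq:euler} gives
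\begin{equation}\label{eq:nuR}
\abs{\partial_t\nu_R}\le CR^{-1}\norm{u(t)}_{L^\infty}\nu_R.
\end{equation}
Thus $m_R(t)\le m_R(0)+CR^{-1/2}\int_0^tm_R^{3/2}$. If $J(0)\le1$, then $m_R(t)\le C$ for $t\le R^{1/2}/C$, and \eqref{eq:upper} follows by scaling.

For \eqref{eq:log} we may take $b=1$ and $T\ge4$. Then $P=\frac\gamma2G_1*\nu+O(1)$. By the first equation in \eqref{eq:euler}, the averages of $G_1*\nu$ over a time interval $I$ at two points $x,x'$ differ by at most $C(1+\abs{x-x'}/\abs I)$. Hence the averages of $\nu_R$ and $\nu_{2R}$ over $I$ differ by at most $C(1+R/\abs I)$. Let $n=\lfloor\log_2T\rfloor$, $R\le2^n$, and $\abs I=R/n$. With \eqref{eq:nuR} we get
\begin{equation*}
\sup_{[0,T]}m_R\le e^{C/n}\Big(\sup_{[0,T]}m_{2R}+Cn\Big).
\end{equation*}
Also by \eqref{eq:nuR}, $m_{2^n}\le C$ on $[0,T]$. Iteration yields $m_2\le Cn^2$.
\end{proof}

\section{Lagrangian variables}

A \emph{state} is a pair $(y,X)$, $X=(U,A,B)$, where $A,B\in L^2_\loc$, the functions $y$ and $U$ are locally absolutely continuous, $y$ maps $\Real$ onto $\Real$, and
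\begin{equation}\label{eq:constraint}
y_\xi=A^2,\qquad U_\xi=AB,\qquad A^2+B^2>0\quad\text{almost everywhere}.
\end{equation}
It represents the pair $(u,\mu)$ given by $u\circ y=U$ and $\mu=y_\#(B^2d\xi)$. A \emph{Lagrangian solution} is a family of states, with $J$ locally bounded, such that
\begin{equation}\label{eq:sys}
y_t=\gamma U,\qquad X_t=\F(X):=\big(-Q,\ \tfrac\gamma2B,\ (\beta U^2-P)A\big)
\end{equation}
for almost every $\xi$. Here, with $\rho=\beta U^2A^2+\frac\gamma2B^2$,
\begin{equation*}
\begin{pmatrix}P\\Q\end{pmatrix}(\xi)=\frac12\int_\Real\begin{pmatrix}1\\-\sgn(\xi-\eta)\end{pmatrix}e^{-\abs{\int_\eta^\xi A^2}}\rho(\eta)\,d\eta,
\end{equation*}
so that
\begin{equation}\label{eq:PQ}
P_\xi=QA^2,\qquad Q_\xi=PA^2-\rho.
\end{equation}
For $\gamma=1$ and $h=B^2$ this is the system of \cite{GHR}. From \eqref{eq:sys} and \eqref{eq:PQ} we find $(U_\xi-AB)_t=0$ and $(y_\xi-A^2)_t=\gamma(U_\xi-AB)$, so \eqref{eq:constraint} is preserved. The same equations give
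\begin{align}
(U^2A^2+B^2)_t&=(U^3-2PU)_\xi,\label{eq:Elaw}\\
(U^3A^2+\gamma UB^2)_t&=\big(Q^2-P^2-\gamma U^2P+\tfrac14\gamma(4-\gamma)U^4\big)_\xi.\label{eq:Hlaw}
\end{align}
The substitution $x=y(t,\xi)$ shows that a Lagrangian solution represents a conservative solution.

For $Y=(Y_U,Y_A,Y_B)$ and $\alpha\ge0$ we write
\begin{gather*}
\abs Y_s=\norm{Y_U}_{L^\infty(s,s+1)}+\norm{(Y_A,Y_B)}_{L^2(s,s+1)},\\
[Y]_s=\sup_\eta e^{-\abs{\eta-s}/4}\abs Y_\eta,\qquad\norm Y_\alpha=\sup_se^{\alpha s}\abs Y_s,
\end{gather*}
and we let $\X_\alpha$ be the Banach space with norm $\norm\cdot_\alpha$.

\begin{lemma}\label{lem:F}
Given $C_0$, let $\mathcal U$ be the set of $X$ with $\norm X_0\le C_0$ and $\int_\eta^\xi A^2\ge\frac9{10}(\xi-\eta)-C_0$ for all $\eta<\xi$. Then $\F$ is smooth on a neighborhood of $\mathcal U$ in $\X_0$. For $X,\tilde X\in\mathcal U$ and $j=0,1,2$,
\begin{equation*}
\big|\big(d^j\F(X)-d^j\F(\tilde X)\big)(Y_1,\dots,Y_j)\big|_s\le C[X-\tilde X]_s[Y_1]_s\cdots[Y_j]_s.
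\end{equation*}
\end{lemma}

\begin{proof}
The density $\rho$ is a polynomial in $X$ with values in $L^1_\loc$, and the kernel is at most $Ce^{-9\abs{\xi-\eta}/10}$. A derivative in the direction $Y$ either falls on a polynomial factor or multiplies the kernel by $\pm2\int_\eta^\xi AY_A$. For $\xi\in(s,s+1)$ this costs at most a factor $Ce^{\abs{\eta-s}/4}[Y]_s$. Taking the difference costs one more such factor, with $Y=X-\tilde X$, because $|e^{-a}-e^{-b}|\le e^{-\min(a,b)}\abs{a-b}$. The integrals converge since $3/4<9/10$.
\end{proof}

The next lemma shows that, up to exponentially small errors, disturbances travel with a speed controlled by the local energy.

\begin{lemma}\label{lem:local}
Let two Lagrangian solutions on $[0,\tau]$ coincide at $t=0$ at all labels with $\min(\abs y,\abs{\tilde y})\le R$, and let $e^2,\tilde e^2\le N^2\exp((\abs x-R)_+/8)$. Put $Z=(A,B/N)$ and
\begin{equation*}
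d=\min\Big\{1,\ \abs{y-\tilde y}+\frac{|U-\tilde U|}N+\frac{|Z-\tilde Z|}{\abs Z+|\tilde Z|}\Big\}.
\end{equation*}
Then $d\le\exp(CNt+(\abs y-R)/2)$. In particular, if $R\ge C(1+N\tau)$, then
\begin{equation}\label{eq:local}
e(\tau,0)\le C\sup_{\abs x\le1}\tilde e(\tau,x)+N\exp(-R/4).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $N=1$. Let $w=\exp(\frac12\min\{\abs y-R,\abs{\tilde y}-R,0\})$ and $m(t)=\max\{1,\norm{d/w}_{L^\infty}\}$, so that $m(0)=1$. The quotient $d/w$ can exceed $1$ only where $\min(\abs y,\abs{\tilde y})<R$, and there $\abs{w_t}\le Cw$. We have $d_t=0$ for almost all times at which $d=1$. If $d<1$, both characteristics lie in $[-R-1,R+1]$. Then $U,P,\tilde U,\tilde P$ are bounded, and \eqref{eq:sys} gives $\abs{d_t}\le C(d+|P-\tilde P|+|Q-\tilde Q|)$. Treating the cases $d(\eta)=1$ and $d(\eta)<1$ separately, we obtain
\begin{equation*}
(|P-\tilde P|+|Q-\tilde Q|)(\xi)\le C\int_\Real(d(\xi)+d(\eta))(k+\tilde k)\,d\eta,
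\end{equation*}
where $k=e^{-\abs{y(\xi)-y(\eta)}}((1+U^2)\abs Z^2)(\eta)$. Now $w(\eta)\le Cw(\xi)e^{\abs{y(\xi)-y(\eta)}/2}$, and $y_\#((1+U^2)\abs Z^2d\eta)=(1+u^2)(dx+\mu)$ has mass at most $Ce^{(\abs x-R)_+/4}$ on $[x,x+1]$. The same holds for the second solution. Hence $\abs{d_t}\le Cmw$, and Gronwall's lemma gives $m\le e^{Ct}$.

If $R\ge C(1+\tau)$, then $d\le e^{-R/3}$ where $y\in[0,1]$. At these labels $\tilde y\in[-1,2]$ and $U^2A^2+B^2\le2(\tilde U^2\tilde A^2+\tilde B^2)+Cd^2|\tilde Z|^2$. Integration gives \eqref{eq:local}.
\end{proof}

\begin{theorem}\label{th:global}
For $u_0\in H^1_\ul$ there is a unique global Lagrangian solution with $y(0)=\mathrm{Id}$ and $X(0)=(u_0,1,u_{0,x})$. If $u_0^n\to u_0$ in $H^1_\loc$ with $\norm{u_0^n}_\ul$ bounded, then $u^n(t)\to u(t)$ locally uniformly and $\nu^n(t)\to\nu(t)$ weakly, for every $t$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:F} gives a local solution in $\X_0$. By \eqref{eq:upper}, $U$ and $P$ are bounded on bounded time intervals. So are $y-\mathrm{Id}$ and $\abs{(A,B)}/\abs{(A,B)(0)}$, by \eqref{eq:sys}. Thus $X$ stays in a set $\mathcal U$, and the solution is global. Uniqueness, for any initial state, follows from Lemma~\ref{lem:local} with $R\to\infty$.

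Let $\chi_R\in C_c^\infty$ equal $1$ on $[-R,R]$. The data $u_0+\chi_R(u_0^n-u_0)$ tend to $u_0$ in $H^1_\ul$, so their solutions converge in $\X_0$. By Lemma~\ref{lem:local}, on compact sets these solutions are close to those with data $u_0^n$, uniformly in $n$, when $R$ is large.
\end{proof}

From now on, the solution with datum $u_0$ means this solution. The system \eqref{eq:sys} is invariant under the relabeling
\begin{equation}\label{eq:relabel}
(y,U,A,B)\mapsto(y\circ f,\ U\circ f,\ g\,A\circ f,\ g\,B\circ f),
\end{equation}
where $f$ is a locally absolutely continuous homeomorphism of $\Real$ and $g^2=f_\xi>0$ almost everywhere. We call a state, or a time, \emph{regular} if $A\ne0$ almost everywhere. A regular state is a relabeling of $(\mathrm{Id},u,1,u_x)$, so it evolves into the solution with datum $u$. Almost every time is regular, since the zeros of $t\mapsto A(t,\xi)$ are simple if $\gamma\ne0$ and $A$ does not depend on $t$ if $\gamma=0$. At a regular time we may restart the solution from $u(t)$.

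\section{Traveling waves}\label{sec:waves}

Until Section~\ref{sec:CH} we assume $\gamma\neq1$, and we put $\sigma=\sgn(1-\gamma)$. The traveling waves of \eqref{eq:rod} were classified in \cite{Len}. We need the following ones. Let $r$ be a zero of $(1-r)(1-\gamma r)$ such that both factors are positive between $0$ and $r$. There is one such $r>0$, and for $\gamma<0$ there is also $r=1/\gamma$. For small $\delta\ge0$ let $f(s)$ be the nonconstant analytic solution of
\begin{equation*}
f_s^2=(1-\gamma f)(f^2(1-f)-\delta)
\end{equation*}
for which $f(0)$ is the zero of the right-hand side closest to $r$. Substitution in \eqref{eq:sys} and \eqref{eq:PQ} shows that
\begin{equation*}
U=f,\quad A^2=1-\gamma f,\quad B^2=f^2(1-f)-\delta,\quad AB=Q=f_s,\quad P=f-\tfrac\gamma2f^2,
\end{equation*}
with $s=\xi-t$, $y=t+\int_0^sA^2$, and analytic square roots $A,B$, is a Lagrangian solution.

For $\delta=0$ it represents an exponentially decaying solitary wave $u_r(x-t)$, which is smooth if $r=1$ and has a cusp with unbounded derivative otherwise. Since
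\begin{equation*}
3(U^3A^2+\gamma UB^2)-2(U^2A^2+B^2)=-2(ff_s)_s,
\end{equation*}
we have $H(u_r)=\frac23E(u_r)$. For $\delta>0$ it represents a periodic wave $\psi_\delta(x-t)$, whose period $\ell$ tends to infinity as $\delta\to0$. On the period centered at $s=0$ we have $\abs f\le Ce^{-\abs s/2}$ uniformly in $\delta$, because $f_{ss}/f$ is close to $1$ where $f$ is small. Hence the profiles and their energies converge, and
\begin{equation}\label{eq:psiconv}
\norm{\psi_\delta-u_r}_{H^1(-\ell/2,\ell/2)}\to0\quad\text{as }\delta\to0.
\end{equation}

The next proof follows the one for peakons in \cite{CS}.

\begin{lemma}\label{lem:max}
Choose $r$ so that $E(u_r)$ is least. If $u\in H^1(\Real)$ and $E(u)=E(u_r)$, then $H(u)\le H(u_r)$. Equality holds only if $u$ is a translate of one of the solitary waves above.
\end{lemma}

\begin{proof}
First let $r$ be either admissible zero, let $u\ne0$ have arbitrary energy and satisfy $u/r\ge0$, and put $c=\max(u/r)$. Then
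\begin{align*}
cE(u)-H(u)&=\int_\Real\big((c-u)u^2+(c-\gamma u)u_x^2\big)dx\\
&\ge4c^3\Big|\int_0^rf\sqrt{(1-f)(1-\gamma f)}\,df\Big|=\frac{c^3}3E(u_r).
\end{align*}
The last identity holds because there is equality for $u=cu_r$. Therefore
\begin{equation*}
H(u)\le cE(u)-\tfrac13c^3E(u_r)\le\tfrac23E(u)^{3/2}E(u_r)^{-1/2}.
\end{equation*}
Equality on the left makes $u$ a translate of $cu_r$, possibly with a flat piece inserted at the crest. Equality on the right means $E(u)=c^2E(u_r)$, which excludes the flat piece. For general $u$ we apply this to the positive and negative parts, noting that the negative part has $H\le0$ if $\gamma\ge0$, and use that $E^{3/2}$ is strictly superadditive.
\end{proof}

The large wave will always be a multiple of the positive solitary wave. We denote the state of the latter by $X_*=(\phi,A_*,B_*)$, with $A_*(+\infty)=1$ and hence $A_*(-\infty)=\sigma$, and its values of $E$ and $H$ by $E_*$ and $H_*$. Explicitly,
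\begin{equation}\label{eq:phi}
\phi=\frac2{\abs{1-\gamma}(\cosh s+\kappa)},\qquad q:=A_*^2=1-\gamma\phi=\frac{\cosh s+\sigma}{\cosh s+\kappa},\qquad\kappa=\frac{1+\gamma}{\abs{1-\gamma}}.
\end{equation}

\section{Linearization around the solitary wave}

Let $X_0=(0,1,0)$, so that $d\F(X_0)Y=(0,\frac\gamma2Y_B,0)$. In the moving label $s=\xi-t$ the linearization of \eqref{eq:sys} at $X_*$ reads
\begin{equation}\label{eq:lin}
Y_t=\A Y:=Y_s+d\F(X_0)Y+\K Y,\qquad\K=d\F(X_*)-d\F(X_0).
\end{equation}
Since $\phi$ and $B_*$ are $O(e^{-\abs s})$, the variations $\delta P,\delta Q$ of $P,Q$ and the operator $\K$ satisfy
\begin{equation}\label{eq:K}
\abs{\delta P(s)}+\abs{\delta Q(s)}+\abs{\K Y}_s\le Ce^{-\abs s/2}[Y]_0.
\end{equation}
In the fixed label $\xi$, \eqref{eq:lin} is an ordinary differential equation in $\X_\alpha$ with bounded, norm continuous coefficients. It defines a semigroup $T_t$ on $\X_\alpha$. Throughout, $0<\alpha\le1/8$. The linearized constraint
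\begin{equation*}
\mathcal CY=\partial_sY_U-A_*Y_B-B_*Y_A
\end{equation*}
of any solution is a function of $s+t$.

We now reduce \eqref{eq:lin} to a scalar equation. Let $x=\int_0^sq$. In this section a prime denotes $\partial_x=q^{-1}\partial_s$. Put $p=\phi'$, $n=p/\phi$, and $m=\phi-\phi''$. Then
\begin{equation}\label{eq:pnm}
qp^2=\phi^2(1-\phi),\qquad n=-\big(\tanh\tfrac s2\big)^{\sigma},\qquad m=\frac{(1-\gamma)\phi^2(2q+1)}{2q^2}.
\end{equation}
Let $Y$ solve \eqref{eq:lin} with $\mathcal CY=0$, and let $\delta y$ satisfy the compatible equations $\delta y_s=2A_*Y_A$ and $(\partial_t-\partial_s)\delta y=\gamma Y_U$. The Eulerian variations are
\begin{equation}\label{eq:v}
v=Y_U-p\,\delta y,\qquad\pi=\delta P-\phi_s\,\delta y.
\end{equation}
For $s\neq0$ one finds $\delta Q=\pi'+(qp)'\delta y$ and $\delta\rho=q(2\beta\phi v+\gamma pv')+((\beta\phi^2+\frac\gamma2p^2)\delta y)_s$. The equations for $U_t$ and $Q_\xi$ thus become
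\begin{equation}\label{eq:vpi}
v_t=(qv-\pi)',\qquad\pi-\pi''=2\beta\phi v+\gamma pv'.
\end{equation}
Consequently $(1-\partial_x^2)(qv-\pi)=\LL v$, where
\begin{equation*}
\LL v=-(qv')'+(1-3\phi+\gamma\phi'')v=-p^{-1}\big(qp^2(v/p)'\big)',\qquad\LL p=0,\qquad\LL\phi=-m.
\end{equation*}
If $v$ and $\pi$ depend on time through a factor $e^{\lambda t}$, $\lambda\ne0$, we put $V=(qv-\pi)/\lambda$ and $z=V-V''$. Then
\begin{equation}\label{eq:eig}
V'=v,\qquad\LL v=\lambda z.
\end{equation}
With $\zeta=qz$ this is the system
\begin{equation}\label{eq:ode}
V_s=qv,\qquad v_s=qV-\zeta,\qquad\zeta_s=\lambda\zeta-\gamma\phi_sV-\big((\gamma-3)q\phi+\gamma p_s\big)v.
\end{equation}

\begin{lemma}\label{lem:eig}
Let $Y\in\X_\alpha$ satisfy $\A Y=\lambda Y$ and $\mathcal CY=0$, with $\re\lambda\ge0$. If $\lambda\neq0$, then $Y=0$. If $\lambda=0$, then $Y$ is a multiple of $\partial_sX_*$.
\end{lemma}

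\begin{proof}
The functions $Y,\delta P,\delta Q$ solve a linear system of ordinary differential equations with bounded analytic coefficients. So they are analytic on $\Real$ and, with their derivatives, $O(e^{-\alpha s})$. Take $\delta y=-\int_s^\infty2A_*Y_A$. If $v=0$, then $\delta y$ is a multiple of $qe^{\lambda s}$, hence zero, and $Y=0$. Thus $v$ determines $Y$. For $\lambda=0$, \eqref{eq:vpi} gives $qv=\pi$ and $\LL v=0$. As $v$ decays at $+\infty$, it is a multiple of $p$, which corresponds to $\partial_sX_*$. Assume from now on that $\lambda\ne0$ and $v\not\equiv0$.

\emph{Step 1: Decay.} The last equation in \eqref{eq:ode} has the form $\zeta_s=\lambda\zeta+O(e^{-\abs s})(\abs V+\abs v)$, and $(V\pm v)'=\pm(V\pm v)\mp z$. If $\re\lambda>0$, it follows that $V,v,z$ decay exponentially at both ends. If $\lambda=\I k$, then $(V,v,v')=v_\infty e^{\I kx}(1/(\I k),1,\I k)+o(1)$ at $-\infty$. By \eqref{eq:eig},
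\begin{equation*}
q\im(v'\bar v)+\tfrac k2(\abs V^2-\abs v^2)
\end{equation*}
is constant, also across $s=0$, where it is meromorphic. Its limits at $+\infty$ and $-\infty$ are $0$ and $\abs{v_\infty}^2(1+k^2)/(2k)$. So $v_\infty=0$, and the equations give $V,v=O(e^{-\abs s})$ and $z,V\pm v=O(e^{-2\abs s})$ as $s\to\pm\infty$.

\emph{Step 2: A positivity principle.} For an integrand that is meromorphic near $s=0$, let $\fpint$ be the mean of the integrals over $\Real$ indented above and below $0$. This finite part commutes with complex conjugation and permits integration by parts. We write $dx=q\,ds$. Let
\begin{equation*}
\vartheta=\frac{(v/p)_s}{(\phi/p)_s},\qquad w=p^2\big((\phi/p)_s\big)^2=\frac{\phi^2}{\sinh^2s}.
\end{equation*}
The function $\vartheta$ is regular at $0$. Indeed, for $\gamma<1$, $v/p$ has at most a simple pole and $\phi/p$ has a simple pole, while for $\gamma>1$, $v/p$ is regular and $\phi/p$ has a simple zero. Also $\vartheta\not\equiv0$, since otherwise $\LL v=0$, $z=0$, and $V=0$. Moreover,
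\begin{equation*}
\fpint w\vartheta\,ds=\fpint\phi\LL v\,dx=-\fpint mv\,dx=\fpint pz\,dx=\frac1\lambda\fpint p\LL v\,dx=0.
\end{equation*}
Suppose that $a$ is analytic and bounded below by a positive constant, and that
\begin{equation}\label{eq:acond}
\phi^2/a\le(\phi^2/a)(0)\cosh s.
\end{equation}
Since $\fpint\cosh s\,\sinh^{-2}s\,ds=0$, we then have $\fpint w/a\,ds<0$. With $\vartheta_0=a(0)\vartheta(0)$ we conclude that
\begin{equation}\label{eq:pos}
\fpint aw\abs\vartheta^2ds=\int_\Real aw\abs{\vartheta-\vartheta_0/a}^2ds-\abs{\vartheta_0}^2\fpint\frac wa\,ds>0,
\end{equation}
provided that the integrals converge at infinity.

\emph{Step 3: $\re\lambda>0$.} By \eqref{eq:pos} with $a=1$,
\begin{equation*}
0<\fpint w\abs\vartheta^2ds=\fpint\bar v\LL v\,dx=\lambda\fpint(V-V'')\bar V'\,dx.
\end{equation*}
The last integral is purely imaginary, which is a contradiction.

\emph{Step 4: $\re\lambda=0$.} We use the multiplier $p\bar z/m$, in the spirit of Martel's virial identities \cite{Ma}. Let $f=\phi v/p-V$ and $h=\phi(1-\phi)$. Then $f'=\phi(v/p)'$ and
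\begin{equation*}
p\LL v=-(hf')',\qquad\frac zm=\frac vp-\frac{f+nf'}m.
\end{equation*}
By Step~1, $f,f'=O(e^{-2\abs s})$, which justifies the integrations by parts in
\begin{align*}
0&=\re\fpint\frac{p\bar z}m\LL v\,dx=\re\fpint hf'\Big(\frac{\bar z}m\Big)'dx\\
&=\fpint\Big(\frac h\phi-\frac hm-\frac{h^2}2\Big(\frac n{mh}\Big)'\Big)\abs{f'}^2dx+\frac12\fpint\Big(h\Big(\frac1m\Big)'\Big)'\abs f^2dx.
\end{align*}
Define
\begin{equation*}
a=\Big(\frac{\sinh s}{2q+1}\Big)_s,\qquad b=(1-\phi)\frac{q^2+q+1}{(2q+1)^2}\sinh s.
\end{equation*}
From \eqref{eq:phi} and \eqref{eq:pnm} we get $n/(mh)=-\sigma\sinh s/((2q+1)p^2)$, so that the coefficient of $\abs{f'}^2$ equals $\frac\sigma2(1-\phi)a$. We also get $h(1/m)'=2\sigma b$. Since $(1-\phi)\abs{f'}^2dx=w\abs\vartheta^2ds$, the identity becomes
\begin{equation}\label{eq:virial}
0=\fpint aw\abs\vartheta^2ds+2\int_\Real b_s\abs f^2ds.
\end{equation}
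The last integrand is regular, because $f$ can have a pole, necessarily simple, only for $\gamma<1$, and then $b=O(s^3)$. We show that $b_s\ge0$ and that $a$ is as in Step~2. Then \eqref{eq:virial} contradicts \eqref{eq:pos}.

Write $c=\cosh s$. By \eqref{eq:phi}, $q_s\sinh s=q(1-q)(c-\sigma)$. The function $b$ is odd, and $1-\phi$ increases for $s>0$. There we have
\begin{equation*}
\sinh s\,\Big(\log\frac b{1-\phi}\Big)_s=c-\frac{3q(1-q)(c-\sigma)}{(2q+1)(q^2+q+1)}>0,
\end{equation*}
since $0\le c-\sigma\le2c$ and $6q(1-q)<1+3q+3q^2$. Thus $b_s\ge0$. Next,
\begin{equation*}
(2q+1)^2a=c(1+2q^2)+2\sigma q(1-q).
\end{equation*}
For $\gamma<1$ this gives $a\ge1/(2q+1)$, with equality at $s=0$. As $\phi^2(2q+1)$ is an increasing function of $\phi$, \eqref{eq:acond} follows. For $\gamma>1$ we have $a(0)=1$, $\phi/\phi(0)=1-q$, and $c\ge(1+q)/(1-q)$, because $\kappa>1$. Hence $(1-q)(2q+1)^2a\ge1-q+6q^2$, and
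\begin{equation*}
ca\ge\frac{(1+q)(1-q+6q^2)}{(1-q)^2(2q+1)^2}\ge\frac1{(1-q)^2(2q+1)^2}\ge(1-q)^2,
\end{equation*}
where we used $(1-q)^2(2q+1)\le1$. This is \eqref{eq:acond}.
\end{proof}

Let $\N$ be the span of $\partial_sX_*$ and $X_\bullet=(\phi,0,B_*)$, which generate translation and scaling. We have $\A\partial_sX_*=0$ and $\A X_\bullet=-\partial_sX_*$.

\begin{theorem}\label{th:decay}
There are $\omega>0$ and a bounded projection $\Pi$ on $\X_\alpha$ with kernel $\N$ such that $\norm{T_t\Pi}\le Ce^{-\omega t}$. In particular, $\norm{T_t}\le C(1+t)$.
\end{theorem}

\begin{proof}
The operator $d\F(X_*)$ is the sum of multiplication by a matrix and of the map $Y\mapsto(-\delta Q,0,-A_*\delta P)$. The latter is compact on $\X_\alpha$ by \eqref{eq:K} and \eqref{eq:PQ}. The matrix has vanishing first row and differs from a constant nilpotent matrix by $O(e^{-\abs s})$. Its propagator in fixed labels is therefore at most $Ce^{\alpha t/2}$, and the passage to the moving label contributes a factor $e^{-\alpha t}$. By Duhamel's formula, $T_t$ is the sum of a compact operator and one of norm at most $Ce^{-\alpha t/2}$.

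Hence, for a large $t_0$, the part of the spectrum of $T_{t_0}$ of modulus at least one has a finite-dimensional spectral subspace $\N'\supset\N$, and $T_t$ decays exponentially on the complementary subspace. On $\N'$ we have $T_t=e^{t\A}$, with eigenvalues in $\re\lambda\ge0$. For $Y\in\N'$ the exponential polynomial $\mathcal CT_tY=(\mathcal CY)(\cdot+t)$ tends to zero as a distribution when $t\to\infty$, so $\mathcal CY=0$. By Lemma~\ref{lem:eig}, $\A|_{\N'}$ is a single nilpotent Jordan block. By \eqref{eq:Elaw}, the first variation of $\int(U^2A^2+B^2)$ is conserved on $\N'$, so it vanishes on $\A\N'$. Its value at $X_\bullet$ is $2E_*\neq0$. Thus $\N'=\N$.
\end{proof}

\section{Transmission of small waves}

Let $\psi\in H^1_\loc$ be periodic, and write $\psi^t(s)=\psi(s+t)$. Let $W$ solve \eqref{eq:lin} with $W(0)=(\psi,0,\psi_s)$. Without the term $\K$ the solution would be $W^0=(\psi^t,\frac\gamma2t\psi^t_s,\psi^t_s)$. By Theorem~\ref{th:decay},
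\begin{equation}\label{eq:W}
W(t)-W^0(t)=\int_0^tT_{t-r}\K W^0(r)\,dr,\qquad\norm{W(t)-W^0(t)}_\alpha\le C(1+t)^3.
\end{equation}

\begin{lemma}\label{lem:S}
There is a Fourier multiplier $S$ with continuous symbol $S(k)$, independent of $\psi$ and preserving real functions, such that for $s\le0\le t$
\begin{equation*}
\big|(W_U,0,W_B)(t)-(S\psi^t,0,\sigma S\psi^t_s)\big|_s\le C\norm\psi_\ul\big((1+t)^2e^{s/2}+e^{-\omega t-\alpha s}\big).
\end{equation*}
\end{lemma}

\begin{proof}
The infinitesimal relabeling $\mathcal R=\psi^t\partial_sX_*+\frac12\psi^t_s(0,A_*,B_*)$ solves \eqref{eq:lin}, and $\mathcal{CR}=0$. The function
\begin{equation}\label{eq:ansatz}
(\psi^t,0,\psi^t_s)+\gamma t\mathcal R+Y
\end{equation}
solves \eqref{eq:lin} if and only if $Y_t=\A Y+F$, where $F=d\F(X_*)(\psi^t,0,\psi^t_s)-\gamma\mathcal R$. The source $F$ is periodic in $t$ and bounded in $\X_\alpha$. Its first and third components are $O(e^{-\abs s/2})$ in the local norms. We obtain $W$ for $Y(0)=0$. By Theorem~\ref{th:decay}, this $Y$ is the sum of an element of $\N$ of size $O((1+t)^2)$, a term of norm $O(e^{-\omega t})$, and the time periodic function
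\begin{equation*}
Y^\sharp(t)=\int_0^\infty T_r\Pi F(t-r)\,dr.
\end{equation*}
For $i=U,B$ we have $(\partial_t-\partial_s)Y_i^\sharp=F_i^\sharp$, where $F_i^\sharp=(\K Y^\sharp+\Pi F)_i=O(e^{-\abs s/2})$. Integration from $s=+\infty$ gives, for $s\le0$,
\begin{equation*}
Y_i^\sharp(t,s)=\psi_i(s+t)+O(e^{s/2}),\qquad\psi_i(\xi)=\int_\Real F_i^\sharp(t,\xi-t)\,dt.
\end{equation*}
Define $S\psi=\psi+\psi_U$. The constraint $\mathcal C((\psi^t,0,\psi^t_s)+Y^\sharp)$ is a function of $s+t$, is periodic in $t$, and tends to zero as $s\to+\infty$. So it vanishes, and letting $s\to-\infty$ we get $\psi_s+\psi_B=\sigma(S\psi)_s$. This proves the estimate, and shows that $S$ is bounded on $H^1$ for each period. For $\psi=e^{\I ks}$ we have $F(t)=e^{\I kt}F(0)$, where $F(0)\in\X_\alpha$ depends continuously on $k$. Hence $Se^{\I ks}=S(k)e^{\I ks}$ with $S(k)$ continuous.
\end{proof}

\begin{lemma}\label{lem:inelastic}
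We have $\abs{S(k)}=1$ for all $k$, and $S$ is not a translation.
\end{lemma}

\begin{proof}
Let $k\neq0$, $\lambda=\I k$, and $\psi=e^{\I ks}$. Take $Y=Y^\sharp+(\I k-\A)^{-1}(1-\Pi)F$ in \eqref{eq:ansatz}, and $\delta y=\gamma t\psi^tq-\int_s^\infty2A_*Y_A$. The terms linear in $t$ cancel in \eqref{eq:v}. We obtain a solution $\Xi=(V,v,\zeta)$ of \eqref{eq:ode}, meromorphic near $\Real$, such that $e^{-\I ks}\Xi$ tends to $\Xi_0$ at $+\infty$ and to $S(k)\Xi_0$ at $-\infty$, where $\Xi_0=(1,\I k,1+k^2)/(\I k)$. By \eqref{eq:ode} the same limits hold on a line $\Gamma=\Real+\I\delta$. We fix $\delta>0$ so small that the coefficients of \eqref{eq:ode} have no pole in $0<\im s\le\delta$.

For general $\lambda$, the functions $(f_1,f_2,f_3)=e^x(\frac{V-v}2,\frac{V+v}2,\zeta)$ satisfy on $\Gamma$
\begin{equation*}
f_{1,s}=\tfrac12f_3,\qquad f_{2,s}=2qf_2-\tfrac12f_3,\qquad f_{3,s}=(\lambda+q)f_3+b_1f_1+b_2f_2.
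\end{equation*}
Here $b_1,b_2$ do not depend on $\lambda$ and are, with their derivatives, $O(e^{-\abs s})$. Integrate from $+\infty$ with limit $(1,0,0)$. For $\re\lambda\ge-1/2$ the resulting Volterra equations give
\begin{equation*}
\abs{f_1(s)-1}+\abs{f_2(s)}\le C\int_s^\infty\abs{f_3}\le C\int_s^\infty e^{-\abs\eta}(\abs{f_1}+\abs{f_2})\,d\eta.
\end{equation*}
So there is a unique such solution. It is analytic in $\lambda$ and bounded uniformly in $\lambda$, and it tends to a limit $(\Delta(\lambda),0,0)$ at $-\infty$. An integration by parts in the equation for $f_3$ gives $\norm{f_3}_{L^1}\le C/\abs\lambda$, and therefore $\Delta(\lambda)=1+O(1/\abs\lambda)$. For $\lambda=0$ the solution is a multiple of $V=\phi$, so $\Delta(0)=0$.

Let $\Xi_+=(V,v,\zeta)$ be this solution for $\lambda=\I k$. Then $\Xi_-(s)=\overline{(V,-v,\zeta)(-\bar s)}$ also solves \eqref{eq:ode} on $\Gamma$. The trace of \eqref{eq:ode} is $\lambda$, so $e^{-\I ks}\det(\Xi,\Xi_+,\Xi_-)$ is constant. Comparing its limits at both ends, we find
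\begin{equation*}
S(k)\Delta(\I k)=\overline{\Delta(\I k)}.
\end{equation*}
The zeros of $\Delta$ are isolated, so $\abs S=1$. Moreover, $S(k)\to1$ as $k\to\infty$. If $S$ were a translation, it would thus be the identity, and $\Delta$ would be real on $\I\Real$. By reflection $\Delta$ would extend to a bounded entire function with $\Delta(0)=0$ and $\Delta(+\infty)=1$, contrary to Liouville's theorem.
\end{proof}

\begin{theorem}\label{th:gain}
There is a periodic traveling wave $\psi(x-t)$ such that the mean values $H_+$ and $H_-$ of $u^3+\gamma uu_x^2$ for $u=\psi$ and $u=S\psi$, respectively, satisfy
\begin{equation*}
g:=H_+-H_->0.
\end{equation*}
\end{theorem}

\begin{proof}
Let $u_r$ be as in Lemma~\ref{lem:max}. We have $E(Su_r)=E(u_r)$. The function $Su_r$ is not a translate of $u_r$, by Lemma~\ref{lem:inelastic} and because $\hat u_r$ is analytic. If there is a second solitary wave, $Su_r$ is not a translate of it either, since exactly one of the two lies in $H^2$. Hence $H(Su_r)<H(u_r)$.

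Let $H_\ell$ be the functional $H$ taken over one period. By \eqref{eq:psiconv}, $H_\ell(\psi_\delta)\to H(u_r)$, and it suffices to show that $H_\ell(S\psi_\delta)\to H(Su_r)$. The functional $H_\ell$ is Lipschitz on bounded sets of $H^1(\Real/\ell\mathbb Z)$, uniformly in $\ell\ge1$, and $S$ is an isometry. At the cost of an arbitrarily small error for large $\ell$, we may therefore replace $\psi_\delta$ by the periodization of a Schwartz function $f$ close to $u_r$ with $\hat f\in C_c^\infty$, and then $S$ by a smooth multiplier $\tilde S$ uniformly close to $S$ on the support of $\hat f$. The result is the periodization of the Schwartz function $\tilde Sf$, for which $H_\ell$ tends to $H(\tilde Sf)$.
\end{proof}

\section{A large solitary wave on a periodic background}

We fix $\psi$ as in Theorem~\ref{th:gain} and $\alpha=10^{-5}$, with the corresponding $\omega$. For a large speed $c$ we write $\eps=1/c$ and $\Lambda=\log c$.

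\begin{definition}
A function $u\in H^1_\ul$ is prepared with speed $c$ at the point $z$ if $\eps u$ is represented by a regular state $(y,X)$ with $y(0)=z$ such that, for some translate $\tilde\psi$ of $\psi$ and all $s$,
\begin{equation}\label{eq:prep}
\big|X-X_*-\eps(\tilde\psi,0,\tilde\psi_s)\big|_s\le\min\{\eps^{1-\alpha}e^{-\alpha s},\Lambda^{-5}\}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:window}
Let $u(0)$ be prepared with speed $c$ at $0$, and let $\tau=2\Lambda/(\omega c)$. The following statements hold uniformly as $c\to\infty$.

\textup{(i)} For $0\le t\le2\tau$ we have $J(t)\le Cc$, $\norm{u(t)}_{L^\infty}=(1+o(1))c\phi(0)$, and $e(t,ct-d)\le C\exp(3\alpha d)$ for $d\ge2\Lambda$.

\textup{(ii)} There is a number $\mathcal H=(1+o(1))c^3H_*$ such that, for $\tau/2\le t\le2\tau$ and $4\Lambda\le\pm(x_\pm-ct)\le6\Lambda$,
\begin{equation*}
\int_{[x_-,x_+]}(u^3dx+\gamma u\,d\mu)=\mathcal H+H_+x_+-H_-x_-+O(1).
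\end{equation*}

\textup{(iii)} For almost every $t\in[\tau,2\tau]$ the condition
\begin{equation}\label{eq:wake}
e(t,x)\le c\Lambda^{-6}\quad\text{for all }x\le ct-10\Lambda
\end{equation}
implies that $u(t)$ is prepared with a speed $(1+o(1))c$ at a point $ct+o(1)$.
\end{lemma}

\begin{proof}
We rescale the solution by the factor $\eps$, so that $0\le t\le4\Lambda/\omega$, and write $\psi$ for $\tilde\psi$. Functions of the label are measured in the moving label $s=\xi-t$. Let $\Psi=X_0+Z$ be the solution of Theorem~\ref{th:global} with datum $\eps\psi$. It represents $\eps\psi(x-\eps t)$, and by Lemma~\ref{lem:F}
\begin{equation*}
\norm{Z-\eps W^0}_0\le C\Lambda^4\eps^2,\qquad\norm Z_0\le C\Lambda\eps.
\end{equation*}
The difference $D=X-X_*-Z$ satisfies $D_t=\A D+\K Z+F_1+F_2$, where
\begin{align*}
F_1&=\F(X_*+Z+D)-\F(X_*+Z)-d\F(X_*)D,\\
F_2&=\big(\F(X_*+Z)-\F(X_*)-d\F(X_*)Z\big)-\big(\F(X_0+Z)-d\F(X_0)Z\big).
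\end{align*}
In fixed labels this is an ordinary differential equation in $\X_0\cap\X_\alpha$. As long as $\norm D_0$ is small, Lemma~\ref{lem:F} with $j=1$ and $j=2$ gives
\begin{equation}\label{eq:F12}
\abs{F_1}_s\le C[D]_s([D]_s+\Lambda\eps),\qquad\abs{F_2}_s\le C\Lambda^2\eps^2\min\{1,e^{-s/4}\}.
\end{equation}
We use Duhamel's formula twice, first with $T_t$ and then with $\K D$ treated as a source. With suprema over earlier times, we get
\begin{align*}
\norm{D(t)}_\alpha&\le C\Lambda\eps^{1-\alpha}+C\Lambda^2\sup\big(\Lambda\eps+\norm D_\alpha(\norm D_0+\Lambda\eps)\big),\\
\norm{D(t)}_0&\le C\Lambda^{-4}+C\Lambda^2\sup\big(\Lambda\eps+\norm D_\alpha+\norm D_0^2\big).
\end{align*}
A continuity argument yields
\begin{equation}\label{eq:D}
\norm D_\alpha\le C\Lambda\eps^{1-\alpha},\qquad\norm D_0\le C\Lambda^{-4}.
\end{equation}
Integrating $y_t=\gamma U$ and $y_\xi=A^2$, we deduce
\begin{equation}\label{eq:y}
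y(t,t+s)=t+\int_0^sq+O\big(\Lambda^{-4}(\Lambda+\abs s)\big).
\end{equation}
For $d\ge2\Lambda$ the labels over $[t-d,t-d+1]$ thus form an interval of bounded length in $-2d\le s\le-d/2$. There $U$ and $B$ are $O(e^{-d/2}+\Lambda\eps^{1-\alpha}e^{2\alpha d})=O(\eps e^{3\alpha d})$ in the local norms. Together with \eqref{eq:D} this proves (i).

By \eqref{eq:F12} and \eqref{eq:D}, the restriction of $F_1+F_2$ to $s>0$ is $O(\Lambda^2\eps^{2-2\alpha})$ in $\X_\alpha$, and its restriction to $s<0$ obeys the same bound in $\X_{2\alpha}$. We apply Theorem~\ref{th:decay} in both spaces and use \eqref{eq:W}. For $t\ge\Lambda/\omega$ we have $e^{-\omega t}\le\eps$, and we obtain
\begin{equation}\label{eq:fine}
\big|D-Y_\N-\eps(W-W^0)\big|_s\le C\Lambda^4\eps^{2-2\alpha}(e^{-\alpha s}+e^{-2\alpha s}),
\end{equation}
where $Y_\N=T_t(1-\Pi)D(0)\in\N$ has size $O(\Lambda\eps^{1-\alpha})$.

To prove (ii), consider the strips $\Omega_\pm$ given by $3\Lambda\le\pm s\le7\Lambda$ and $\Lambda/\omega\le t\le4\Lambda/\omega$. By \eqref{eq:D}, on these strips $A^2-1$ and $U$ are $O(\eps^{1-9\alpha})$, and $P$ and $Q$ are $O(\eps^{2-18\alpha})$. Up to errors $O(\eps^{1+\alpha})$ in the local norms,
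\begin{equation*}
(U,B)=\eps(\psi,\psi_\xi)(\xi)\ \text{ on }\Omega_+,\qquad(U,B)=\eps(S\psi,\sigma S\psi_\xi)(\xi)\ \text{ on }\Omega_-.
\end{equation*}
The first relation follows from \eqref{eq:D}, and the second from \eqref{eq:fine} and Lemma~\ref{lem:S}. By \eqref{eq:Hlaw} there is a function $\Phi(t,\xi)$ with $\Phi_\xi=U^3A^2+\gamma UB^2$ everywhere and $\Phi_t=O(\eps^{4-36\alpha})$ on $\Omega_\pm$. The strips have diameter $O(\Lambda)$, and $\psi$ and $S\psi$ are periodic. Hence
\begin{equation*}
\Phi=\Phi_\pm+\eps^3H_\pm\xi+O(\eps^3)\quad\text{on }\Omega_\pm,
\end{equation*}
with constants $\Phi_\pm$. By \eqref{eq:D}, $\Phi_+-\Phi_-=H_*+o(1)$, and by \eqref{eq:y}, $y=\xi+O(1)$ on $\Omega_\pm$. This is (ii), with $\mathcal H=c^3(\Phi_+-\Phi_-)$.

For (iii), let $t$ be regular for both $X$ and $\Psi$. Define $L$ by $\eps^{1-\alpha}e^{\alpha L}=\Lambda^{-5}$, so that $L>20\Lambda$. There are $\theta$ and $c_1$, with $\abs\theta+\abs{c_1-1}\le C\Lambda\eps^{1-\alpha}$, such that $X_1=(c_1\phi,A_*,c_1B_*)(\cdot-\theta)$ differs from $X_*+Y_\N$ by $O(\Lambda^2\eps^{2-2\alpha}e^{-\abs s})$. By \eqref{eq:fine} and \eqref{eq:W},
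\begin{equation}\label{eq:restart}
\abs{X-\Psi-(X_1-X_0)}_s\le C\Lambda^{-1}\eps^{1-\alpha}e^{-\alpha s}\quad\text{for }s\ge-L-2.
\end{equation}
Introduce the new label $y_\Psi(t,\xi)-t-\theta$, dividing the last two components by $A_\Psi$ as in \eqref{eq:relabel}. This moves labels by $o(1)$ and preserves the $L^\infty$ and $L^2$ norms over corresponding intervals. It turns $\Psi$ into $(\eps\tilde\psi,1,\eps\tilde\psi_s)$ for a translate $\tilde\psi$ of $\psi$. It turns the smooth function $X_1-X_0$ into $X_1(\cdot+\theta)-X_0+O(\Lambda\eps\min\{1,e^{-s}\})$, because $y_\Psi-\xi$ and $A_\Psi-1$ are $O(\Lambda\eps)$.

Next we relabel the half-line $s<-L$ so that $A=\sigma$ there. By \eqref{eq:wake}, $U$ and $B$ are then $O(\Lambda^{-6})$ on this half-line in the local norms. Finally we divide $U$ and $B$ by $c_1$. In view of \eqref{eq:restart}, the resulting state satisfies \eqref{eq:prep} for the speed $c_1c$, even with an additional factor $C/\Lambda$ on the right. Its position is given by \eqref{eq:y}.
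\end{proof}

\begin{theorem}\label{th:runaway}
For large $c_0$ let $c(t)=(c_0^2+gt/E_*)^{1/2}$. There are a datum $u_0$, equal to the solitary wave of speed $c_0$ on $x\le0$, a time $t_*\in(0,\infty]$, and a piecewise linear function $z$ with $z(0)=0$, such that, uniformly on $[0,t_*)$ as $c_0\to\infty$,
\begin{gather}
\norm{u(t)}_{L^\infty}=(1+o(1))c(t)\phi(0),\quad z'(t)=(1+o(1))c(t),\quad J(t)\le Cc(t),\label{eq:run}\\
e(t,z(t)-d)\le C\exp(3\alpha d)\quad\text{for }d\ge2\log c(t)+1.\label{eq:near}
\end{gather}
If $t_*<\infty$, then
\begin{equation}\label{eq:bigwake}
e(t,x)\ge\frac{c(t)}{2\log^6c(t)}\quad\text{for some $t<t_*$ and }x\le z(t)-9\log c(t).
\end{equation}
\end{theorem}

\begin{proof}
Let $\chi$ be smooth, with $\chi=0$ on $s\le1$ and $\chi=1$ on $s\ge2$. Let $u_0/c_0$ be represented by $A=A_*$, $U=\phi+\chi\psi/c_0$, $B=U_s/A_*$, and $y(0)=0$. The left-hand side of \eqref{eq:prep} is $O(c_0^{-1}\min\{1,e^{-s}\})$, so $u_0$ is prepared with speed $c_0$ at $z_0=0$. Put $t_0=0$.

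Suppose that $u(t_j)$ is prepared with speed $c_j$ at $z_j$, and let $\tau_j$ and $\mathcal H_j$ be given by Lemma~\ref{lem:window}. Choose a regular time $t_{j+1}\in t_j+[\tau_j,1.1\tau_j]$ for which (iii) applies. If \eqref{eq:wake} fails at this time, we stop and put $t_*=t_j+2\tau_j$. Otherwise we obtain $c_{j+1}$ and $z_{j+1}$ and continue. Let $z$ interpolate the points $(t_j,z_j)$, with slope $c_j$ on the last interval if there is one.

Statement (ii) applies in both steps $j$ and $j+1$ at the time $t_j+2\tau_j$, with $x_\pm=z_j+2c_j\tau_j\pm5\log c_j$. Comparing the two expressions for the same integral, we get
\begin{equation*}
\mathcal H_{j+1}-\mathcal H_j=g(z_{j+1}-z_j)+O(1)=(1+o(1))gc_j(t_{j+1}-t_j),
\end{equation*}
since $c_j\tau_j$ is large. Thus $\mathcal H_j=(1+o(1))c_j^3H_*$ increases. By induction $c_j\ge c_0/2$, so all the terms $o(1)$ are uniformly small. It follows that $\mathcal H_{j+1}^{2/3}-\mathcal H_j^{2/3}=(1+o(1))\frac23gH_*^{-1/3}(t_{j+1}-t_j)$. Summing and using $H_*=\frac23E_*$, we find $c_j=(1+o(1))c(t_j)$. In particular $t_j\to\infty$ if we never stop, and then we put $t_*=\infty$. The remaining assertions follow from Lemma~\ref{lem:window}(i) and the stopping rule.
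\end{proof}

\section{Growth of solutions with bounded initial data}

We measure the largest amplification up to time $T$ by
\begin{equation*}
K(T)=\sup\{J(t)\mid\norm{u_0}_\ul\le1,\ 0\le t\le T\}.
\end{equation*}
By scaling, $\norm{u_0}_\ul\le b$ implies $J(t)\le bK(bt)$.

\begin{lemma}\label{lem:K}
If $\gamma\ne1$, then $K(T)\ge T^{1/44}/C$ for all large $T$.
\end{lemma}

\begin{proof}
Let $M$ be large, and take the solution of Theorem~\ref{th:runaway} with $c_0=M^{14}$. Then $\norm{u_0}_\ul\le b:=Cc_0$. Define $t_1$ by $c(t_1)=C_1Mc_0$, so that $t_1\le CM^{30}$. We choose the constant $C_1$ so large that \eqref{eq:run} gives $J(t_1)>Mb$ if $t_1<t_*$. It suffices to show that
\begin{equation}\label{eq:assume}
K(bt_1)\le M
\end{equation}
is impossible, since $bt_1\le CM^{44}$.

Assume \eqref{eq:assume}. Then $t_*\le t_1$. Put $\Lambda=16\log M$ and $N=M^{25/4}$, and call the region $x\le z(t)-2\Lambda$, $t<t_*$, the wake. Initially $e\le C$ in the wake, whereas by \eqref{eq:bigwake}, $e\ge M^{13}$ at some point of it. Let $t_2<t_*$ be the infimum of the times at which $e>N$ somewhere in the wake. By \eqref{eq:euler}, $\nu(t,[x,x+1])\le\nu(t',[x-1,x+2])+C_M\abs{t-t'}$. Using also \eqref{eq:near} close to the boundary of the wake, we find $t_3\in(t_2,t_*)$ such that
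\begin{equation}\label{eq:boot}
e\le2N\quad\text{in the wake for }t\le t_3.
\end{equation}

Let $d_i=100\Lambda M^{38i/5}$ and $J_i=C_2^iM^{i+1/10}$, with a large constant $C_2$. We claim that for $0\le i\le6$ and $t\le t_3$,
\begin{equation}\label{eq:claim}
e(t,x)\le J_i\quad\text{if }2\Lambda\le z(t)-x\le d_i,
\end{equation}
and that for $i=6$ the restriction $z(t)-x\le d_6$ can be dropped. Since $J_6<N$, this contradicts the definition of $t_2$.

For $i=0$ the claim follows from \eqref{eq:near}, because $\exp(3\alpha d_0)=M^{0.048}$. Suppose that it holds for some $i\le5$, and take a point $(t,x)$ of the next region with $z(t)-x>d_i$. Let $R=d_i/4\ge25\Lambda$. If $x\le-2R$, put $t'=0$. Otherwise choose a regular time $t'<t$ with $2R\le z(t')-x\le3R$. In both cases $e(t',\cdot)\le J_i$ on $[x-R,x+R]$. Moreover $z(t)-z(t')\le d_{i+1}$; for $i=5$ this holds because $z(t)\le CM^{45}\le d_6$. As $z'\ge c_0/2$, we get
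\begin{equation}\label{eq:time}
N(t-t')\le2Nd_{i+1}/c_0=8M^{-3/20}R.
\end{equation}

Multiply $u(t')$ by a cutoff that is supported in $[x-R,x+R]$ and equals one on $[x-R+1,x+R-1]$. The product has norm at most $CJ_i\le b$. By \eqref{eq:assume}, the solution that starts from it at time $t'$ satisfies $\tilde e\le CMJ_i\le N$ up to time $t$. For the original solution, \eqref{eq:boot} gives $e\le2N$ to the left of $x+2R-2\Lambda$ during $[t',t]$, and \eqref{eq:run} gives $e\le\exp(\Lambda)$ everywhere. Since $(R-2\Lambda)/8\ge2\Lambda$, Lemma~\ref{lem:local} applies around $x$, with $R-1$ and $2N$ in place of $R$ and $N$. By \eqref{eq:time} and \eqref{eq:local},
\begin{equation*}
e(t,x)\le CMJ_i+2N\exp(-(R-1)/4)\le J_{i+1}.
\end{equation*}
This proves the claim.
\end{proof}

Let $\B$ be the closed unit ball of $H^1_\ul$ with the topology of $H^1_\loc$, in which it is a complete metric space. We call $u_0\in\B$ \emph{transitive} if its translates are dense in $\B$. We can now state the main result. By scaling, a corresponding statement holds in a ball of any radius, however small.

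\begin{theorem}\label{th:main}
Let $\gamma\ne1$. The transitive data form a residual subset of $\B$, which contains smooth functions. There is $T_0$, depending only on $\gamma$, such that the conservative solution with any transitive datum satisfies
\begin{equation*}
T^{1/45}\le\sup_{0\le t\le T}J(t)\le CT\quad\text{for all }T\ge T_0.
\end{equation*}
If $\gamma\neq0,1$, then also
\begin{equation*}
T^{1/45}\le\sup_{0\le t\le T}\norm{u(t)}_{L^\infty}\le CT\quad\text{for all }T\ge T_0.
\end{equation*}
\end{theorem}

\begin{proof}
By scaling, slowly varying cutoffs, and mollification, there is a sequence $v_k\in C_c^\infty\cap\B$ that is dense in $\B$. Given a nonempty open set in $\B$, the data that have a translate in it form an open set. This set is dense, because it contains $v_j+v_k(\cdot-a)$ for a suitable $k$, every $j$, and large $a$. So the transitive data are residual. A sum of increasingly separated translates of the $v_k$, each used infinitely often, is smooth and transitive.

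The upper bounds are \eqref{eq:upper}. If $u_0$ is transitive, every datum in $\B$ is a limit of translates of $u_0$. By Theorem~\ref{th:global}, $\sup_{t\le T}J(t)\ge K(T)/2$. Now Lemma~\ref{lem:K} gives the lower bound for $J$. For $\gamma\ne0$, \eqref{eq:log} then yields $\sup_{t\le T}\norm{u(t)}_{L^\infty}\ge T^{1/44}/(C\log T)$ for large $T$.
\end{proof}

Prescribing limits at infinity does not restore boundedness. Let $\chi$ be a smooth function that vanishes near $-\infty$ and equals one near $+\infty$. For $c\in\Real$ let $\mathcal D_c$ be the closure in $H^1_\ul$ of the set $c\chi+H^1(\Real)$ of data considered in \cite{GHR}. Its elements tend to $0$ at $-\infty$ and to $c$ at $+\infty$.

\begin{theorem}\label{th:step}
Let $\gamma\ne1$ and $c\in\Real$. For a residual set of data in $\mathcal D_c$ we have $\sup_{t\ge0}J(t)=\infty$ and, if $\gamma\neq0$, also $\sup_{t\ge0}\norm{u(t)}_{L^\infty}=\infty$.
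\end{theorem}

\begin{proof}
Let $\mathcal O_n$ be the set of data for which $\nu(t,(x,x+2))>n$ at some point $(t,x)$ and, if $\gamma\ne0$, $\abs u>n$ at some point. It is translation invariant. By Theorem~\ref{th:global}, it is open for the $H^1_\loc$ topology in every ball of $H^1_\ul$. By Theorem~\ref{th:main} and scaling, it therefore contains functions $v\in C_c^\infty$ with $\norm v_\ul$ arbitrarily small. If $u_0\in c\chi+C_c^\infty$, then $u_0(\cdot-a)+v\to v$ in $H^1_\loc$ as $a\to+\infty$, so $u_0+v(\cdot+a)\in\mathcal O_n$ for large $a$. Hence $\mathcal O_n\cap\mathcal D_c$ is open and dense in $\mathcal D_c$.
\end{proof}

\section{The Camassa--Holm case}\label{sec:CH}

It remains to see that the value $\gamma=1$ is a true exception. The bound below is due in substance to Eckhardt and Kostenko \cite{EK}. We only remove their decay assumption.

\begin{theorem}
For $\gamma=1$ and every $u_0\in H^1_\ul$ we have $J(t)\le CJ(0)$ for all $t\ge0$. Consequently, $J$ is bounded for all data in $H^1_\ul$ if and only if $\gamma=1$.
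\end{theorem}

\begin{proof}
Let $\mu_s=\mu-u_x^2dx$ and
\begin{equation*}
I(t)^2=\sup_x\int_{[x,\infty)}e^{x-\eta}\big((u+u_x)^2(t,\eta)\,d\eta+d\mu_s(t,\eta)\big).
\end{equation*}
Since $u(x)=\int_{-\infty}^xe^{\eta-x}(u+u_x)\,d\eta$, the quantities $I$ and $J$ are comparable. It is proved in \cite{EK} that $I(t)\le6\sqrt2\,I(0)$ along the conservative CH flow constructed there. By \cite{EKmp}, for multipeakon data $\sum_{j=1}^np_je^{-\abs{x-q_j}}$ this flow is the conservative solution of \cite{HR}, which is the solution of Theorem~\ref{th:global}. Multipeakons are dense in $H^1(\Real)$. So $u_0$ is the limit in $H^1_\loc$ of multipeakons of norm at most $2\norm{u_0}_\ul$, and the bound passes to the limit by Theorem~\ref{th:global}. The last statement follows from Theorem~\ref{th:main}.
\end{proof}

\end{document}
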